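\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{{\mathbf F}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\title{Congruences and the Mackey formula for Lusztig induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Mackey formula for Lusztig induction, recently established by Cotner, using only results that were available in 1976. The difference between the two sides is computed by the Lefschetz numbers of a single variety, and we show that these integers are divisible by every large prime. That Lusztig induction does not depend on the parabolic subgroup, an input to Cotner's proof, comes out as a consequence.
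\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $\F_q$ and a connected reductive $\F_q$-group $G$ with Frobenius endomorphism $F$. Suppose that $P$ is a parabolic subgroup of $G_{\ol\F_q}$ with an $F$-stable Levi factor $L$; such an $L$ is called a \emph{twisted Levi subgroup}. Lusztig \cite{Lus76} attached to $(L,P)$ an induction map $R_{L,P}^G$ from virtual characters of $L^F$ to virtual characters of $G^F$, with adjoint ${}^*R_{L,P}^G$. Given a second pair $(M,Q)$, write $S(L,M)$ for the set of $g\in G$ for which $L\cap{}^gM$ contains a maximal torus of $G$. The \emph{Mackey formula} is the identity
\begin{equation}\label{eqn:mackey}
{}^*R^G_{L,P}\circ R^G_{M,Q}
=\sum_{w\in L^F\backslash S(L,M)^F/M^F}
R^L_{L\cap{}^wM,\,L\cap{}^wQ}\circ{}^*R^{{}^wM}_{L\cap{}^wM,\,P\cap{}^wM}\circ\ad w .
\end{equation}

Until this year, \eqref{eqn:mackey} was available only under additional hypotheses, any one of the following being enough:
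\begin{enumerate}[label=(\alph*)]
\item both $P$ and $Q$ are $F$-stable (Deligne, see \cite[2.5]{LS79});
\item one of $L$, $M$ is a torus (Deligne--Lusztig \cite[Theorem 7]{DL83});
\item $q$ exceeds a bound depending on the root datum (Bonnaf\'e \cite[Th\'eor\`eme 5.1.1]{Bon98}; according to \cite{Cot26}, also Deligne, unpublished);
\item $q\neq2$, or no $F$-stable quasi-simple component of $G$ has type ${}^2\mathrm E_6$, $\mathrm E_7$ or $\mathrm E_8$ (Bonnaf\'e--Michel \cite{BM11}, by a computer-assisted case analysis);
\item $q=2$, the center of $G$ is connected, and no component has type $\mathrm E_8$ (Taylor \cite{Tay18}).
\end{enumerate}
Cotner \cite[Theorem 1.1]{Cot26} then removed all restrictions. Our purpose is to give a simpler proof of his theorem.

\begin{theorem}\label{thm:main}
The identity \eqref{eqn:mackey} holds for all $q$, $G$, $(L,P)$ and $(M,Q)$.
\end{theorem}

Cotner reduces to (c) by showing that Lusztig induction and restriction are compatible with the Glauberman correspondence for field extensions of large prime degree. This takes Deligne--Lusztig theory for disconnected groups, uniform bounds on multiplicities, and above all the theorem of Gaitsgory--Rozenblyum--Varshavsky \cite[Theorem 8.7.2]{GRV26}, proved with categorical traces, that $R^G_{L,P}$ does not depend on $P$. We need none of these, and we do not quote (a)--(e). Apart from standard facts about algebraic groups and Lefschetz numbers, we use only the Deligne--Lusztig fixed point formula and the basic properties of geometric Lusztig series, all of which are in \cite{DL76} and \cite{Lus76}. In particular we obtain a new proof of the independence of $P$ (Remark~\ref{rmk:independence}). The compatibility with the Glauberman correspondence, which is of interest in itself, is bypassed and not reproved.

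Here is the argument. We write down a variety $\Omega\subset G\times G$, with an action of $L^F\times M^F$, whose Lefschetz numbers all vanish if and only if \eqref{eqn:mackey} holds (Lemma~\ref{lemma:defect}). Let $r$ be a prime, and let $\Omega_r$ be the corresponding variety for the Weil restriction $\Res_{\F_{q^r}/\F_q}G_{\F_{q^r}}$, which is $G^r$ over $\ol\F_q$, and the pairs $(L^r,P^r)$ and $(M^r,Q^r)$. The cyclic shift of the factors acts on $\Omega_r$ with fixed locus $\Omega$. For large $r$, the Lefschetz numbers of $\Omega$ are therefore congruent modulo $r$ to Lefschetz numbers of $\Omega_r$, and the latter vanish by the next theorem.

\begin{theorem}\label{thm:weil}
Let $r\geq1$, and let $H$ be a connected reductive $\F_{q^r}$-group with absolute Weyl group $W$. If $q^r>|W|^2+1$, then the Mackey formula holds for the $\F_q$-group $\Res_{\F_{q^r}/\F_q}H$.
\end{theorem}

An integer divisible by all large primes is zero, so Theorem~\ref{thm:main} follows.

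Theorem~\ref{thm:weil} says more than (c) for $H$, because a parabolic subgroup of the Weil restriction consists of $r$ parabolic subgroups chosen independently. Cotner uses \cite{GRV26} to pass from the Weil restriction to $H$; see \cite[Lemma 2.3 and Remark 2.4]{Cot26}. We never make that passage, since the classical argument for large $q$ runs on the Weil restriction itself, with a bound on $q^r$ that does not grow with $r$. By induction, the difference between the two sides of \eqref{eqn:mackey} only sees elements of $M^F$ whose semisimple part is central in $G$ (Lemma~\ref{lemma:centralizer}). It is thus unchanged when its argument is twisted by suitable linear characters of $M^F$. It also respects Lusztig series, and there are too many twists for both things to be true of a nonzero map (Lemmas~\ref{lemma:series} and~\ref{lemma:twist}).

\subsection{Notation}

Varieties are quasi-projective over $\ol\F_q$ and are identified with their sets of points, so that $G^F=G(\F_q)$. We write $p$ for the characteristic. Cohomology and class functions have coefficients in $\ol\Q_\ell$ for a fixed prime $\ell\ne p$. We put ${}^gx=gxg^{-1}$, and we denote by $U$ and $V$ the unipotent radicals of $P$ and $Q$. We write $\Delta$ for the left side of \eqref{eqn:mackey} minus the right side, extended linearly to class functions on $M^F$. The Mackey formula \emph{holds for $G$} if $\Delta=0$ for all choices of $(L,P)$ and $(M,Q)$.

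\subsection{Acknowledgements}

The idea of attacking \eqref{eqn:mackey} through extensions of large prime degree is Cotner's. The group $G^r$, with the parabolic $P^r$ and the cyclic shift, appears in \cite[Lemma 2.2]{Cot26}, which follows Digne \cite{Dig99}. Congruences modulo $r$ between Green functions over $\F_q$ and $\F_{q^r}$ were studied by Hartley--Turull \cite{HT94} and Geck \cite{Gec20}; see also \cite{Gec26}. The variety $\Sigma$ below and the method of proof of Theorem~\ref{thm:weil} come from the proof of the orthogonality relations in \cite[\S6]{DL76}, a method extended to Levi subgroups in \cite{Bon98}. As a statement, Theorem~\ref{thm:weil} is contained in (d), and Lemma~\ref{lemma:centralizer} is a geometric form of the reduction to centralizers in \cite[(3.5)]{BM11}. What we add is the variety $\Omega$, and the observation that a congruence reduces the whole problem to a case in which the classical method suffices.

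\section{Preliminaries on Lefschetz numbers and Lusztig induction}

For an automorphism $\alpha$ of finite order of a variety $X$, put
\[
\Lambda(\alpha,X)=\sum_i(-1)^i\Tr\bigl(\alpha,H^i_c(X,\ol\Q_\ell)\bigr).
\]
We use the following properties. The first and last are \cite[Proposition 3.3 and Theorem 3.2]{DL76}; for the others see \cite[\S7.1]{Car85} or \cite[Chapter 10]{DM91}.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L:integer} $\Lambda(\alpha,X)$ is an integer.
\item\label{L:additive} $\Lambda$ is additive over finite partitions into $\alpha$-stable locally closed subvarieties, and multiplicative in products.
\item\label{L:quotient} Let a finite group $\Gamma$ act on $X$, commuting with $\alpha$. If $X\to X'$ is a surjective $\alpha$-equivariant morphism whose fibers are the $\Gamma$-orbits, then $\Lambda(\alpha,X')=|\Gamma|^{-1}\sum_{\gamma\in\Gamma}\Lambda(\alpha\gamma,X)$.
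\item\label{L:fixed} If $\alpha=su$, where $s$ and $u$ are powers of $\alpha$ whose orders are respectively prime to $p$ and a power of $p$, then $\Lambda(\alpha,X)=\Lambda(u,X^s)$.
\end{enumerate}

\begin{lemma}\label{lemma:congruence}
Let $r\neq p$ be a prime not dividing the order of $\alpha$, and let $\sigma$ be an automorphism of $X$ commuting with $\alpha$ such that $\sigma^r=1$. Then $\Lambda(\alpha,X^\sigma)\equiv\Lambda(\alpha,X)\pmod r$.
\end{lemma}

\begin{proof}
Write $\alpha=su$ as in \ref{L:fixed}. The orders of $s$ and $\sigma$ are coprime, so $(X^\sigma)^s=X^{s\sigma}$, and two applications of \ref{L:fixed} give $\Lambda(\alpha,X^\sigma)=\Lambda(u,X^{s\sigma})=\Lambda(\alpha\sigma,X)$. Now diagonalize $\alpha$ and $\sigma$ simultaneously on cohomology. This shows that $\Lambda(\alpha\sigma,X)-\Lambda(\alpha,X)$ is an algebraic integer times $1-\zeta$, where $\zeta$ is a primitive $r$th root of unity. By \ref{L:integer} the difference lies in $\Z$, hence in $r\Z$.
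\end{proof}

An action of a product of finite groups $\Gamma_1\times\Gamma_2$ on $X$ defines a linear map $[X]$ from class functions on $\Gamma_2$ to class functions on $\Gamma_1$, by
\begin{equation}\label{eqn:kernel}
[X](f)(\gamma_1)=\frac1{|\Gamma_2|}\sum_{\gamma_2\in\Gamma_2}\Lambda((\gamma_1,\gamma_2),X)\,f(\gamma_2).
\end{equation}
Taking for $f$ the indicator function of a conjugacy class, we see that $[X]=0$ if and only if all the numbers $\Lambda((\gamma_1,\gamma_2),X)$ vanish. Suppose that $\Gamma_2\times\Gamma_3$ acts on $X'$, and that $X\times X'\to X''$ is a surjective $\Gamma_1\times\Gamma_3$-equivariant morphism whose fibers are the diagonal $\Gamma_2$-orbits. Then \ref{L:additive} and \ref{L:quotient} give
\begin{equation}\label{eqn:compose}
[X]\circ[X']=[X''].
\end{equation}

The group $G^F\times L^F$ acts on
\[
Y^G_U=\{x\in G: x^{-1}F(x)\in U\}
\]
by $(g,l)\cdot x=gxl^{-1}$. By definition $R^G_{L,P}=[Y^G_U]$, and ${}^*R^G_{L,P}$ is the map given by the same variety with the roles of the two groups exchanged.\footnote{Some authors put $F(U)$ in place of $U$. This amounts to replacing $P$ and $Q$ by $F(P)$ and $F(Q)$ in \eqref{eqn:mackey}, so it does not affect Theorem~\ref{thm:main}.}

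A Levi subgroup is the centralizer of its connected center. Hence $g$ lies in $S(L,M)$ if and only if the tori $Z(L)^\circ$ and ${}^gZ(M)^\circ$ commute. In particular $S(L,M)$ is closed in $G$, and for $g\in S(L,M)$ the group $L\cap{}^gM$ is the centralizer of a torus, so it is connected. We define
\begin{align*}
\Sigma&=\{(g,h)\in G\times G: g^{-1}h\in V,\ \ hF(g)^{-1}\in U\},\\
\Sigma'&=\{(g,h)\in\Sigma: g\in S(L,M),\ \ hg^{-1}\in L,\ \ F(g)^{-1}h\in M\},\\
\Omega&=\Sigma\smallsetminus\Sigma'.
\end{align*}
Thus $\Omega$ is open in $\Sigma$. The group $L^F\times M^F$ acts on all three varieties by
\[
(l,m)\cdot(g,h)=(lgm^{-1},lhm^{-1}).
\]

\begin{lemma}\label{lemma:defect}
The left side of \eqref{eqn:mackey} is $[\Sigma]$, and the right side is $[\Sigma']$. Consequently $\Delta=[\Omega]$.
\end{lemma}

\begin{proof}
Consider the map $G\times G\to G\times G$ sending $(x,y)$ to $(g,h)=(x^{-1}y,x^{-1}F(y))$. We have
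\[
g^{-1}h=y^{-1}F(y),\qquad hF(g)^{-1}=x^{-1}F(x).
\]
By the first equation and Lang's theorem, the map is surjective and its fibers are the orbits of $G^F$ acting by left multiplication. The preimage of $\Sigma$ is $Y^G_U\times Y^G_V$, so the first assertion follows from \eqref{eqn:compose}.

If $(g,h)\in\Sigma'$, then $F(g)\in hM\subset LgM$, so the $L\times M$-orbit $LgM\subset S(L,M)$ is $F$-stable. The stabilizers for this action on $S(L,M)$ are connected. By Lang's theorem, the $F$-stable orbits are therefore the sets $LwM$, each occurring once as $w$ runs over representatives for $L^F\backslash S(L,M)^F/M^F$. Fix $w$, let $\Sigma'_w\subset\Sigma'$ be the locus where $g\in LwM$, and put $K=L\cap{}^wM$. The summand of \eqref{eqn:mackey} indexed by $w$ is
\[
[Y^L_{L\cap{}^wV}]\circ[Y^{{}^wM}_{U\cap{}^wM}],
\]
where the middle group is $K^F$, and $m\in M^F$ acts on the second variety as left multiplication by ${}^wm$. By \ref{L:additive} it suffices to identify this summand with $[\Sigma'_w]$.

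We apply \eqref{eqn:compose} to the $L^F\times M^F$-equivariant map
\[
\pi\colon L\times{}^wM\to G\times G,\qquad(a,b)\mapsto(g,h)=(ab^{-1}w,\ F(a)b^{-1}w).
\]
For such $(g,h)$ we have $g\in LwM$ and
\begin{align*}
hg^{-1}&=F(a)a^{-1}\in L, & F(g)^{-1}h&=w^{-1}F(b)b^{-1}w\in M,\\
g^{-1}h&={}^{w^{-1}b}\bigl(a^{-1}F(a)\bigr), & hF(g)^{-1}&={}^{F(a)}\bigl(b^{-1}F(b)\bigr).
\end{align*}
Since $b$ normalizes ${}^wV$ and $F(a)$ normalizes $U$, it follows that $\pi^{-1}(\Sigma'_w)=Y^L_{L\cap{}^wV}\times Y^{{}^wM}_{U\cap{}^wM}$.

It remains to check that the fiber of $\pi$ over any $(g,h)\in\Sigma'_w$ is a single $K^F$-orbit. Choose $(a,b)\in L\times{}^wM$ with $g=ab^{-1}w$; the possible choices are then the pairs $(ak,bk)$ with $k\in K$. Define $z\in G$ by $h=F(a)zb^{-1}w$. Then $F(a)za^{-1}=hg^{-1}\in L$ and $w^{-1}F(b)zb^{-1}w=F(g)^{-1}h\in M$, so $z\in K$. Now $\pi(ak,bk)=(g,h)$ if and only if $F(k)k^{-1}=z$, and by Lang's theorem the solutions $k\in K$ form one coset $k_0K^F$.
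\end{proof}

Let $t\in G$ be semisimple. Recall that $Z_G(t)^\circ$ is reductive, and that it contains every maximal torus through $t$ and every unipotent element commuting with $t$ \cite[Chapter 2]{DM91}.

\begin{lemma}\label{lemma:centralizer}
Let $l\in L^F$ and $m\in M^F$ have Jordan decompositions $l=su$ and $m=tv$, with $s$ and $t$ semisimple. If the Mackey formula holds for $C=Z_G(t)^\circ$, then $\Lambda((l,m),\Omega)=0$.
\end{lemma}

\begin{proof}
The set $E=\{g\in G:{}^gt=s\}$ is $F$-stable, and it is a finite, possibly empty, union of cosets $gC$. By \ref{L:fixed},
\[
\Lambda((l,m),\Omega)=\Lambda\bigl((u,v),\Omega\cap(E\times E)\bigr).
\]
If $(g,h)\in\Omega\cap(E\times E)$, then $g^{-1}h$ and $F(g)^{-1}h$ are unipotent and commute with $t$, so they lie in $C$. Thus $gC=hC=F(g)C$, and by Lang's theorem this coset meets $G^F$. So $\Omega\cap(E\times E)$ is a finite disjoint union of closed pieces $\Omega\cap(xC\times xC)$ with $x\in E^F$. Each piece is stable under $(u,v)$, because $x^{-1}ux$ and $v$ lie in $C$. We show that each contributes zero.

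Translating by $x^{-1}$ on the left, and conjugating $L$, $P$ and $l$ by $x^{-1}$, we may assume that $x=1$. Then $s=t\in L\cap M$, so $C$ contains the tori $Z(L)^\circ$ and $Z(M)^\circ$. The pair $(L,P)$ is defined by a cocharacter of $Z(L)^\circ$. Viewing this as a cocharacter of $C$, we see that $P\cap C$ is a parabolic subgroup of $C$ with Levi factor $L\cap C$ and unipotent radical $U\cap C$. The same holds for $(M,Q)$. Moreover
\[
S(L,M)\cap C=S_C(L\cap C,M\cap C),
\]
where the right side is formed in $C$. Indeed, if $g$ lies in the left side, then the commuting tori $Z(L)^\circ$ and ${}^gZ(M)^\circ$ lie in a common maximal torus of $C$, which is then contained in $L\cap{}^gM$. The other inclusion holds because maximal tori of $C$ are maximal in $G$.

Comparing definitions, we find that $\Omega\cap(C\times C)$ is the variety $\Omega$ attached to $C$ and the pairs $(L\cap C,P\cap C)$ and $(M\cap C,Q\cap C)$. The Lefschetz number of $(u,v)$ on it vanishes by the hypothesis and Lemma~\ref{lemma:defect}.
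\end{proof}

\section{Lusztig series and twisting}

Let $T\subset G$ be an $F$-stable maximal torus with cocharacter lattice $X_*(T)$. As in \cite[\S5]{DL76}, we identify $T^F$ with $X_*(T)/(F-1)X_*(T)$, so that characters of $T^F$ become $F$-invariant characters of $X_*(T)$. Two pairs $(T,\eta)$ and $(T',\eta')$ are \emph{geometrically conjugate} in $G$ if some $g\in G$ conjugates $T$ to $T'$ and carries $\eta$ to $\eta'$, both being viewed as characters of cocharacter lattices \cite[Proposition 5.4 and Definition 5.5]{DL76}. We need three classical facts, valid for every $q$. Here ``occurs in'' means ``has nonzero multiplicity in''.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S:partition} Every $\chi\in\Irr(G^F)$ occurs in some $R_T^G(\eta)$, and the geometric conjugacy class of $(T,\eta)$ depends only on $\chi$ \cite[Corollaries 6.3 and 7.7]{DL76}.
\item\label{S:induction} If $\lambda\in\Irr(L^F)$ occurs in $R_T^L(\eta)$ and $\chi\in\Irr(G^F)$ occurs in $R_{L,P}^G(\lambda)$, then the class attached to $\chi$ is that of $(T,\eta)$ \cite[Corollary 6]{Lus76}; see also \cite[Th\'eor\`eme 11.10]{Bon06}.
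\item\label{S:twist} If $\theta$ is a linear character of $G^F$ trivial on $G_{\der}^F$, then $\theta\cdot R_T^G(\eta)=R_T^G(\theta|_{T^F}\cdot\eta)$ \cite[Corollary 1.27]{DL76}.
\end{enumerate}

For a twisted Levi subgroup $K\subset G$ and $\kappa\in\Irr(K^F)$, choose $(T,\eta)$ such that $\kappa$ occurs in $R_T^K(\eta)$, and let $c(\kappa)$ be the geometric conjugacy class of $(T,\eta)$ \emph{in $G$}. This is well defined by \ref{S:partition} for $K$.

\begin{lemma}\label{lemma:series}
If $\mu\in\Irr(M^F)$, and $\lambda\in\Irr(L^F)$ occurs in $\Delta(\mu)$, then $c(\lambda)=c(\mu)$.
\end{lemma}

\begin{proof}
By \ref{S:induction}, Lusztig induction between twisted Levi subgroups of $G$ takes an irreducible character to a combination of irreducible characters with the same value of $c$. This is also true of Lusztig restriction, by adjunction, and of $\ad w$ for $w\in G^F$. Every term of \eqref{eqn:mackey} is a composite of such maps.
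\end{proof}

Suppose now that $G=\Res_{\F_{q^r}/\F_q}H$. Concretely, this means that $G=G_1\times\dots\times G_r$, that $F$ permutes the factors cyclically, and that $G_1$ with the Frobenius $F^r$ is $H$. The center of $G$, its maximal tori, its Levi subgroups and the connected centralizers of its elements all decompose accordingly as products. Those which are $F$-stable are thus the Weil restrictions of their first factors.

\begin{lemma}\label{lemma:twist}
Let $G=\Res_{\F_{q^r}/\F_q}H$, with $q^r>|W|^2+1$ as in Theorem~\ref{thm:weil}. Let $M\neq G$ be a twisted Levi subgroup, and let $\mu\in\Irr(M^F)$. Then $c(\theta\mu)\neq c(\mu)$ for some linear character $\theta$ of $M^F$ which is trivial on $Z(G)^F$ and on all unipotent elements.
\end{lemma}

\begin{proof}
Choose $(T,\eta)$ such that $\mu$ occurs in $R_T^M(\eta)$, and write $T=T_1\times\dots\times T_r$. Each $X_*(T_i)$ is sent into $X_*(T_1)$ by a power of $F$, so an $F$-invariant character of $X_*(T)$ is determined by its restriction to $X_*(T_1)$. The group $N_G(T)$ acts on $X_*(T_1)$ through $W$. Hence there are at most $|W|$ characters $\eta'$ of $T^F$ such that $(T,\eta')$ is geometrically conjugate to $(T,\eta)$ in $G$.

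The torus $A=M/M_{\der}Z(G)^\circ$ is the Weil restriction of an $\F_{q^r}$-torus of some dimension $d\geq1$, so
\[
|A^F|\geq(q^r-1)^d>|W|^2.
\]
The image of $Z(G)^F$ in $A^F$ has order at most $|Z(H)/Z(H)^\circ|$. This number is at most the index of the root lattice of $H$ in the weight lattice, which divides $|W|$ \cite[Ch.~VI, \S2, Proposition 7]{Bou68}. So more than $|W|$ characters of $A^F$ are trivial on the image of $Z(G)^F$. Their pullbacks $\theta$ to $M^F$ are trivial on $Z(G)^F$ and on $M_{\der}^F$, which contains all unipotent elements of $M^F$.

The kernel of the surjection $T\to A$ is a maximal torus of $M_{\der}Z(G)^\circ$, so $T^F\to A^F$ is onto by Lang's theorem. The characters $\theta|_{T^F}\cdot\eta$ are therefore pairwise distinct, and one of them is not geometrically conjugate to $\eta$. For the corresponding $\theta$, property \ref{S:twist} for $M$ gives $c(\theta\mu)\ne c(\mu)$.
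\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:weil}]
Put $G=\Res_{\F_{q^r}/\F_q}H$. We fix $q$ and $r$ and use induction on $\dim H$. If $M=G$, then $\Omega$ is empty and $\Delta=0$; this covers the case that $H$ is a torus. Assume then that $M\ne G$.

Let $t\in G^F$ be semisimple and not central. Then $Z_G(t)^\circ$ is the Weil restriction of a proper connected reductive subgroup of $H$ of maximal rank, whose Weyl group is a subgroup of $W$. By induction, the Mackey formula holds for $Z_G(t)^\circ$. Lemma~\ref{lemma:centralizer} now shows that $\Lambda((l,m),\Omega)=0$ unless the semisimple part of $m$ lies in $Z(G)^F$.

Let $\mu\in\Irr(M^F)$, and take $\theta$ as in Lemma~\ref{lemma:twist}. Then $\theta(m)=1$ whenever $\Lambda((l,m),\Omega)\neq0$, so $\Delta(\theta\mu)=\Delta(\mu)$ by Lemma~\ref{lemma:defect} and \eqref{eqn:kernel}. If some $\lambda\in\Irr(L^F)$ occurred in this virtual character, Lemma~\ref{lemma:series} would give $c(\theta\mu)=c(\lambda)=c(\mu)$, contrary to the choice of $\theta$. Hence $\Delta(\mu)=0$.
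\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be arbitrary, with absolute Weyl group $W$, and let $(l,m)\in L^F\times M^F$. By Lemma~\ref{lemma:defect}, we have to show that the integer $\Lambda((l,m),\Omega)$ is zero.

Let $r$ be any prime such that $r\nmid p|G^F|$ and $q^r>|W|^2+1$. On $G^r$ define
\[
\sigma(g_1,\dots,g_r)=(g_r,g_1,\dots,g_{r-1}),\qquad F'=\sigma\circ(F\times\dots\times F).
\]
With the Frobenius $F'$, the group $G^r$ is $\Res_{\F_{q^r}/\F_q}G_{\F_{q^r}}$, and the subgroups $L^r$ and $M^r$ are $F'$-stable. Let $\Omega_r\subset G^r\times G^r$ be the variety $\Omega$ attached to $(G^r,F')$ and the pairs $(L^r,P^r)$ and $(M^r,Q^r)$. The element $(l,m)$ acts on $\Omega_r$ through the diagonal embedding $G\to G^r$, and Theorem~\ref{thm:weil} and Lemma~\ref{lemma:defect} give $\Lambda((l,m),\Omega_r)=0$.

The automorphism $\sigma$ commutes with $F'$ and preserves $L^r$, $P^r$, $M^r$ and $Q^r$. It therefore acts on $\Omega_r$, commuting with $(l,m)$. Its fixed locus in $G^r$ is the diagonal copy of $G$, on which $F'$ restricts to $F$. Since $S(L^r,M^r)=S(L,M)^r$, the conditions defining $\Omega_r$ restrict on the diagonal to those defining $\Omega$. In other words $\Omega_r^\sigma=\Omega$, and Lemma~\ref{lemma:congruence} yields
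\[
\Lambda((l,m),\Omega)\equiv\Lambda((l,m),\Omega_r)=0\pmod r .
\]
This holds for infinitely many primes $r$, so $\Lambda((l,m),\Omega)=0$.
\end{proof}

\begin{remark}\label{rmk:independence}
It is well known that the Mackey formula makes $R^G_{L,P}$ independent of $P$; we recall why. We may assume that $L\neq G$ and, by induction, that the assertion holds for groups of smaller dimension. For $M=L$, the right side of \eqref{eqn:mackey} then depends on neither $P$ nor $Q$. By adjunction the same is true of $\langle R^G_{L,P}(\lambda),R^G_{L,Q}(\lambda)\rangle$ for each $\lambda\in\Irr(L^F)$. The virtual character $R^G_{L,P}(\lambda)-R^G_{L,Q}(\lambda)$ thus has norm zero, and we recover \cite[Theorem 8.7.2]{GRV26}.
\end{remark}

\end{document}
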